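\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}^2}
\def\T{\mathbb{T}}
\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\DeclareMathOperator{\dv}{div}

\title{Least energy magnetic skyrmions of arbitrary degree: bounded domains, tori and the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. We study the minimization of the energy of a chiral ferromagnetic film,
\[
E(m)=\int_\Omega |\nabla m|^2-2\kappa\, m'\cdot\nabla m_3+V(m),\qquad m=(m',m_3):\Omega\to\Sp,\quad m=-e_3\text{ on }\partial\Omega,
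\]
among maps of a prescribed degree $d$. For the usual anisotropy and Zeeman potentials we prove that a minimizer exists for every $d\geq 0$, every $\kappa>0$ and every $\Omega$. For $d\geq2$ this was known only in sufficiently large or slender domains. In fact, the result holds for all $C^1$ potentials except one, for which it fails in a disc.

For negative degrees we give a necessary and sufficient condition on $V$ for the existence of minimizers. In the strong anisotropy regime the same condition decides whether the problem in the whole plane has a minimizer of negative degree. We also obtain periodic minimizers of every nonnegative degree, and we compute the asymptotics of the least energy levels as $d\to\pm\infty$. The proofs compare each level with the levels of the other degrees, by inserting a bubble into a minimizer.
\end{abstract}

\maketitle

\section{\bf Introduction}

Consider the following elliptic system for a map $m=(m',m_3)$ with values in the unit sphere $\Sp\subset\R^2\times\R$:
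\begin{equation}\label{system}
\begin{cases}
m\times\left(\Delta m+\kappa\,(\nabla m_3,-\dv m')-\frac12\nabla V(m)\right)=0 ~\text{ in }\Omega,\\
m=-e_3 ~\text{ on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a bounded Lipschitz domain. It describes the static magnetization of an ultrathin ferromagnetic film. The constant $\kappa>0$ measures the Dzyaloshinskii--Moriya interaction, and the potential usually has the form
\begin{equation}\label{model}
V(m)=K(1-m_3^2)+h(1+m_3),\qquad K,h\geq0,
\end{equation}
where $K$ accounts for anisotropy and $h$ for an applied field. The topologically nontrivial solutions are the magnetic skyrmions predicted in \cite{BY}.

Besides $\Omega$ we will consider flat tori $\T=\R^2/\Lambda$ and the plane, and $M$ will stand for any of the three. Let $\A(M)$ be the set of maps $m:M\to\Sp$ such that $m+e_3$ belongs to $H^1_0(\Omega;\R^3)$, $H^1(\T;\R^3)$ or $H^1(\R^2;\R^3)$, respectively. The energy and the degree are
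\[
E(m):=\int_M|\nabla m|^2-2\kappa\,m'\cdot\nabla m_3+V(m),\qquad
\N(m):=\frac1{4\pi}\int_M J(m),\quad J(m):=m\cdot(\partial_1m\times\partial_2m).
\]
The degree is an integer. It is continuous for the strong topology of $H^1$, but not for the weak one. With these conventions the ordinary skyrmion has degree $+1$.

\begin{defn}
For $d\in\Z$ set $\A_d(M):=\{m\in\A(M):\N(m)=d\}$ and
\[
c_d=c_d(M):=\inf_{\A_d(M)}E.
\]
A map $m\in\A_d(M)$ with $E(m)=c_d$ is called a \emph{minimizer of degree $d$}. Such a map is a weak solution of the equation in \eqref{system}.
\end{defn}

We first recall the results that are closest to ours. In the \emph{plane}, Melcher \cite{Melcher} proved that $c_1$ is attained when the applied field is strong enough. Degree one minimizers for other potentials, and with stray field, were obtained in \cite{DM,BMS}. Barton-Singer, Ross and Schroers \cite{BRS} found that at one critical potential the problem reduces to a first order equation which can be solved explicitly, and the multiples of that potential were studied in \cite{IS}. Stable configurations of negative degree, known as skyrmion bags, have been found in simulations and in experiments on liquid crystals \cite{RK,Foster}. We know of no proof that a minimizer of negative degree exists for a potential of the form \eqref{model}.

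In a \emph{bounded domain}, Monteil, Muratov, Simon and Slastikov \cite{MMSS} proved that $c_1$ is attained for small $\kappa$. The problem of higher degrees was taken up by Muratov, Simon and Slastikov \cite{MSS}. They proved, for $h=0$, that
\begin{equation}\label{MSS}
c_d(\Omega)\text{ is attained if }\Omega\text{ is large enough or slender enough for the given degree }d\geq1,
\end{equation}
under quantitative restrictions on the parameters. This leaves a basic question, which to our knowledge has remained open: can a given sample carry a minimizer of every degree, or must the additional skyrmions collapse once it is too crowded? In this paper we answer this question, and we also treat the negative degrees.

Our standing assumption is
\begin{equation}\label{H1}
\kappa>0,\qquad V\in C^1(\Sp),\qquad V(-e_3)=0. \tag{H1}
\end{equation}
In the plane, and only there, we also assume that
\begin{equation}\label{H2}
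K|m'|^2\leq V(m)\leq C|m+e_3|^2\quad\forall m\in\Sp,\qquad\text{for some }K>\kappa^2,\ C>0. \tag{H2}
\end{equation}
Two special potentials appear in the statements:
\[
V_+(m):=\frac{\kappa^2}{4}(1-m_3)^2,\qquad V_-(m):=\frac{\kappa^2}{4}(1+m_3)^2 .
\]

\subsection{Main results}

\begin{thm}\label{T-positive}
Assume \eqref{H1} and that $V-V_+$ is not constant. Then, for every bounded Lipschitz domain $\Omega$, the level $c_d(\Omega)$ is attained for every $d\geq0$.
\end{thm}

The proof follows the scheme used by Tavares, You and Zou \cite[Section 2]{TYZ} for Schr\"odinger systems with critical exponent. In that paper a minimizing sequence may lose some of its components, each at the cost of one bubble. This is excluded by a strict inequality between the level of the system and the levels of its sub-systems, obtained by adding bubbles to a minimizer of a sub-system. Here the other degrees play the role of the sub-systems, and a bubble costs $8\pi$.

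The difference lies in the choice of the point of insertion. In \cite{TYZ} it is taken near $\partial\Omega$, where the remaining components are small, so that the interaction is negligible compared with the gain from the linear term. In \cite{MSS} it is taken where the given map has little energy, and this leads to the restrictions in \eqref{MSS}. For skyrmions, interaction and gain are of the same order. Our observation is that they need not be separated. For the right bubble, inserted in a small disc, their sum is minus the integral over the disc of a square $B_+(m)$. Hence \emph{any} point where $B_+(m)\neq0$ can be used, and the boundary condition is needed only to show that such a point exists.

\begin{remark}
The square $B_+$ comes from the Bogomol'nyi identity of \cite{BRS}; see also \cite{DM}. For the Dirichlet integral alone, the insertion of a bubble at a point where the map is not conformal goes back to Brezis and Coron \cite{BC} and Jost \cite{Jost}, and it was used by Kuwert \cite{Kuwert} to treat all degrees. Lemma \ref{L-insertion} below adapts their device to $B_+$.
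\end{remark}

The negative degrees behave differently.

\begin{thm}\label{T-negative}
Assume \eqref{H1} and let $\Omega$ be a bounded Lipschitz domain.
\begin{enumerate}
\item If $V\geq V_-$ on $\Sp$, then for every $d<0$ we have $c_d(\Omega)=8\pi|d|$, and this level is not attained.
\item If $V<V_-$ at some point, then there exists $d_*<0$ such that, for $d<0$, the level $c_d(\Omega)$ is attained if and only if $d\leq d_*$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T-plane}
Assume \eqref{H1} and \eqref{H2}. Then there exists a minimizer of negative degree in $\R^2$ if and only if $V<V_-$ at some point of $\Sp$.
\end{thm}

The nonexistence statements are direct consequences of the Bogomol'nyi bound, in the spirit of \cite{Melcher,IS}. The new point is that this is the only obstruction. Existence is a consequence of the following description of large degrees.

\begin{thm}\label{T-asymptotic}
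Assume \eqref{H1} and let $\Omega$ be a bounded Lipschitz domain. Then
\[
\lim_{d\to\pm\infty}\big(c_d(\Omega)-8\pi|d|\big)=|\Omega|\,\min_{\Sp}(V-V_\pm).
\]
Moreover, if $m^d$ are minimizers of degree $d\to\pm\infty$, then the distance from $m^d$ to the set of minimum points of $V-V_\pm$ tends to zero in $L^2(\Omega)$.
\end{thm}

For the potential \eqref{model}, the functions $V-V_\pm$ are strictly concave in $m_3$, so their minima are attained only at the poles. The values at $-e_3$ and $e_3$ are $-\kappa^2$ and $2h$ for $V-V_+$, and $0$ and $2h-\kappa^2$ for $V-V_-$. This gives the following.

\begin{cor}\label{C-model}
Let $V$ be as in \eqref{model}, $\kappa>0$, and let $\Omega$ be a bounded Lipschitz domain.
\begin{enumerate}
\item There is a minimizer in $\Omega$ of every degree $d\geq0$, and $c_d(\Omega)=8\pi d-\kappa^2|\Omega|+o(1)$ as $d\to+\infty$.
\item Minimizers of negative degree exist in $\Omega$ if and only if $h<\kappa^2/2$. In this case they exist for all sufficiently negative $d$, and they converge to $+e_3$ in $L^2(\Omega)$ as $d\to-\infty$.
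\item If $K>\kappa^2$, a minimizer of negative degree exists in $\R^2$ if and only if $h<\kappa^2/2$.
\end{enumerate}
\end{cor}

Part (1) removes all the restrictions in \eqref{MSS}. In part (2) the magnetization is reversed in almost the whole sample, as expected for a skyrmion bag.

Our last two results concern periodic configurations and the sharpness of Theorem \ref{T-positive}.

\begin{thm}\label{T-torus}
Assume \eqref{H1} and $V(e_3)\geq0$. Then, for every flat torus $\T$, the level $c_d(\T)$ is attained for every $d\geq0$.
\end{thm}

\begin{prop}\label{P-disc}
Let $V=V_+-\kappa^2$ and let $\Omega$ be a disc. Then $c_1(\Omega)$ is attained, while $c_d(\Omega)$ is not attained for any $d\geq2$.
\end{prop}

\noindent\textbf{Open questions.} Theorem \ref{T-plane} produces one negative degree, and we do not identify it. Are infinitely many negative degrees attained in the plane? What is the value of $d_*$ in Theorem \ref{T-negative}? Do the minimizers in Theorem \ref{T-asymptotic} arrange themselves in a triangular lattice?

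\subsection{Structure of the paper}
Section \ref{sec2} contains the energy estimates and the proof of Theorem \ref{T-positive}. In Section \ref{sec3} we let the degree go to infinity and prove Theorem \ref{T-asymptotic}. The negative degrees are treated in Section \ref{sec4}, where we prove Theorems \ref{T-negative} and \ref{T-plane}. Theorem \ref{T-torus} and Proposition \ref{P-disc} are proved in Section \ref{sec5}.

\subsection{Further notation}\label{notation}
\begin{itemize}
\item We write $|\cdot|_p$ for the $L^p$ norm, $D_r(z_0)$ for the open disc of radius $r$ and center $z_0$, and $D_r:=D_r(0)$.
\item We identify $\R^2$ with $\C$, and set $f_z:=\frac12(\partial_1-i\partial_2)f$ and $f_{\bar z}:=\frac12(\partial_1+i\partial_2)f$.
\item On the set $\{m\neq e_3\}$ we use the stereographic coordinate
\[
w:=\frac{m_1-im_2}{1-m_3},\qquad P:=1+|w|^2=\frac{2}{1-m_3},
\]
whose derivatives are defined by the chain rule. Thus $w=0$ corresponds to $m=-e_3$, and
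\[
J(m)=\frac{4}{P^2}\big(|w_z|^2-|w_{\bar z}|^2\big).
\]
\item Smooth maps are dense in $\A(M)$, and they can be taken equal to $-e_3$ outside a compact subset of $M$; see \cite{SU,BN}. Consequently the degree formula
\begin{equation}\label{degree}
\int_M f(m)J(m)=\N(m)\int_{\Sp}f\qquad\forall f\in C(\Sp)
\end{equation}
holds for every $m\in\A(M)$.
\end{itemize}

\section{\bf Preliminary results, energy estimates and proof of Theorem \ref{T-positive}}\label{sec2}

Throughout this section we assume \eqref{H1}. Unless we say otherwise, $M$ is either $\Omega$ or $\T$.

\subsection{Preliminary results: lower bounds and regularity}
Let $X(m):=e_1-m_1m+m\times e_2$, which is tangent to $\Sp$ at $m$, and define
\[
B_+(m):=\Big|\partial_1m+m\times\partial_2m-\frac\kappa2X(m)\Big|^2,\qquad B_-(m):=B_+(-m).
\]
In the coordinate $w$, the field $X$ is the constant field $1$, the rotation $m\times\cdot$ is multiplication by $i$, and lengths are multiplied by $2/P$. The map $-m$ has coordinate $-1/\bar w$. Therefore
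\begin{equation}\label{chart}
B_+(m)=\frac{16}{P^2}\Big|w_{\bar z}-\frac\kappa4\Big|^2,\qquad B_-(m)=\frac{16}{P^2}\Big|w_z-\frac\kappa4w^2\Big|^2\qquad\text{on }\{m\neq e_3\}.
\end{equation}
Since $X(e_3)=0$, we also have $B_\pm(m)=0$ almost everywhere on $\{m=\pm e_3\}$.

\begin{lemma}[cf. \cite{BRS}]\label{L-square}
For every $m\in\A(M)$,
\begin{equation}\label{square}
E(m)=\pm8\pi\N(m)+\int_MB_\pm(m)+\int_M(V-V_\pm)(m).
\end{equation}
Under \eqref{H2}, the identity with the lower sign also holds for $M=\R^2$.
\end{lemma}
\begin{proof}[\bf Proof]
We have $|X(m)|^2=(1-m_3)^2$ and $|\partial_1m+m\times\partial_2m|^2=|\nabla m|^2-2J(m)$. Since $m\times e_2=(-m_3,0,m_1)$,
\[
X(m)\cdot(\partial_1m+m\times\partial_2m)=(1-m_3)\dv m'+m'\cdot\nabla m_3 .
\]
Expanding the square, and then replacing $m$ by $-m$, we get
\begin{equation}\label{pointwise}
B_\pm(m)=|\nabla m|^2\mp2J(m)+\kappa\big[(m_3\mp1)\dv m'-m'\cdot\nabla m_3\big]+V_\pm(m).
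\end{equation}
An integration by parts gives $\int_M(m_3\mp1)\dv m'=-\int_Mm'\cdot\nabla m_3$, and \eqref{square} follows. In the plane, all the terms of \eqref{pointwise} with the lower sign are integrable, and the same integration by parts is valid.
\end{proof}

\begin{lemma}\label{L-lsc}
Let $m^n\in\A_d(M)$ and $m^n\rightharpoonup m$ weakly in $H^1(M)$. Then
\[
\liminf_{n\to\infty}E(m^n)\geq E(m)+8\pi|d-\N(m)|.
\]
\end{lemma}
\begin{proof}[\bf Proof]
The maps $m^n$ are bounded and converge to $m$ in measure. Hence the vectors whose squares define $B_\pm(m^n)$ converge weakly in $L^2$ to the corresponding vectors for $m$, and the integrals of $(V-V_\pm)(m^n)$ converge. By \eqref{square}, both $E-8\pi\N$ and $E+8\pi\N$ are lower semicontinuous along the sequence. The two inequalities together give the claim.
\end{proof}

\begin{lemma}\label{L-regular}
Minimizers are of class $C^1$ in $M$. The same is true for every $m\in H^1_{\rm loc}(\R^2;\Sp)$ which satisfies $B_+(m)=0$ a.e., or $B_-(m)=0$ a.e.
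\end{lemma}
\begin{proof}[\bf Proof]
Consider variations $(m+t\varphi)/|m+t\varphi|$, with $\varphi$ smooth and compactly supported. They do not change the integral of $J$ over a region containing the support of $\varphi$. Hence a minimizer solves the equation in \eqref{system}. If $B_\pm(m)=0$, then $m$ is a critical point of $\int B_\pm$, so by \eqref{pointwise} it solves the same equation with $V=V_\pm$. In all cases
\[
-\Delta m=|\nabla m|^2m+f=\omega\cdot\nabla m+f,\qquad \omega_{ij}:=m_i\nabla m_j-m_j\nabla m_i,\qquad |f|\leq C(1+|\nabla m|).
\]
By \cite[Theorem 1.1]{ST}, an $H^1$ solution of such a system in a disc, with $\omega\in L^2$ antisymmetric and $f\in L^p$ for some $1<p<2$, belongs to $W^{2,p}_{\rm loc}$. We can take any $p<2$, so $\nabla m\in L^q_{\rm loc}$ for all $q<\infty$. The equation then gives $m\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and $m$ is $C^1$.
\end{proof}

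\subsection{The first order equations}
The next lemma describes the maps into which no bubble can be inserted with a gain.

\begin{lemma}\label{L-rigid}
Let $m\in\A(M)$.
\begin{enumerate}
\item If $B_+(m)=0$ a.e., then $\N(m)\geq1$ or $m\equiv e_3$. The second case cannot occur for $M=\Omega$.
\item If $B_+(m)=0$ a.e., $m$ is a minimizer and $\N(m)\neq0$, then $V-V_+$ is constant.
\item If $M=\Omega$ and $B_-(m)=0$ a.e., then $m\equiv-e_3$.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof]
(1) Suppose that $\N(m)\leq0$ and let $G:=\{m\neq e_3\}$. By \eqref{chart}, $w_{\bar z}=\kappa/4$ a.e. on $G$. For $0\leq f\in C_c(\C)$, formula \eqref{degree} becomes
\[
\int_Gf(w)\Big(|w_z|^2-\frac{\kappa^2}{16}\Big)=\N(m)\int_\C f\leq0 .
\]
Letting $f$ increase to $1$, we obtain $\nabla w\in L^2(G)$.

Take a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Define $w^R:=\chi(|w|/R)w$ on $G$, and $w^R:=0$ outside $G$. This is a smooth function of $m$ which vanishes when $m=-e_3$. Hence $w^R$ belongs to $H^1_0(\Omega)$ or to $H^1(\T)$, and $\int_M(w^R)_{\bar z}=0$. Moreover $|\nabla w^R|\leq C|\nabla w|$ on $G$, with $C$ independent of $R$, and $\nabla w^R=0$ a.e. outside $G$. By dominated convergence,
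\[
0=\int_Gw_{\bar z}=\frac\kappa4|G|.
\]
Thus $m\equiv e_3$, which is incompatible with the boundary condition when $M=\Omega$.

(2) The map $m$ is a critical point of $E$ and of $\int_MB_+$. By \eqref{square} it is a critical point of $\int_M(V-V_+)(m)$, that is, $\nabla(V-V_+)(m(x))=0$ for a.e. $x$. If $V-V_+$ is not constant, take a continuous $f\geq0$, $f\not\equiv0$, supported in the set where $\nabla(V-V_+)\neq0$. Then $f(m)=0$ a.e., and \eqref{degree} gives $\N(m)=0$, a contradiction.

(3) Extend $m$ by $-e_3$ outside $\Omega$. The extension satisfies $B_-(m)=0$ a.e. in $\R^2$, so it is $C^1$ by Lemma \ref{L-regular}. Let $O$ be the interior of $\{m=-e_3\}$, which is not empty, and let $z_0\in\overline O$. In a small disc around $z_0$ the function $w$ is finite, and by \eqref{chart}
\[
(\bar w)_{\bar z}=\frac{\kappa\bar w}{4}\,\bar w .
\]
Take $\phi\in W^{1,4}$ with $\phi_{\bar z}=\kappa\bar w/4$ in this disc. Then $e^{-\phi}\bar w$ is holomorphic and vanishes on a nonempty open set, so it vanishes in the whole disc. Hence $z_0\in O$. Thus $O$ is open and closed, and $O=\R^2$.
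\end{proof}

\subsection{Energy estimates and proof of Theorem \ref{T-positive}}
We now construct the competitor.

\begin{lemma}\label{L-insertion}
Let $m\in\A(M)$ be of class $C^1$, with $m\neq e_3$, in a neighborhood of a closed disc $\overline D=\overline{D_r(z_0)}\subset M$. Assume that $\zeta:=w_{\bar z}(z_0)-\kappa/4\neq0$. Then there exists $\widetilde m\in\A(M)$, equal to $m$ outside $D$, such that
\[
\N(\widetilde m)=\N(m)+1,\qquad
\int_DB_+(\widetilde m)\leq16\int_D|w_{\bar z}-w_{\bar z}(z_0)|^2,\qquad
\int_D|\widetilde m-m|\leq4\pi|\zeta|r^3 .
\]
\end{lemma}
\begin{proof}[\bf Proof]
We may take $z_0=0$. In $D$, let $\widetilde m$ be the map with coordinate
\[
\widetilde w(z):=w(z)+\zeta\Big(\frac{r^2}{z}-\bar z\Big).
\]
The added term vanishes on $\partial D$. Near the origin $1/\widetilde w$ is Lipschitz, and $1/\widetilde w=z/(\zeta r^2)+O(|z|^2)$. Hence $\widetilde m$ is Lipschitz in $\overline D$ and $\widetilde m\in\A(M)$.

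The difference $\N(\widetilde m)-\N(m)$ is the degree of the map defined on two copies of $D$, glued along the boundary, by $\widetilde m$ and by $m$. Under this map $e_3$ has exactly one preimage, namely the origin of the first copy, and the local degree there is $+1$. This proves the first claim.

For $z\neq0$ we have $\widetilde w_{\bar z}-\kappa/4=w_{\bar z}-w_{\bar z}(0)$, so the second claim follows from \eqref{chart}. Finally, $|\widetilde m-m|\leq2|\widetilde w-w|\leq2|\zeta|r^2/|z|$, and we integrate over $D$.
\end{proof}

The construction is local. Applying it to $-m$ and changing the sign of the result, we get the same statement for $B_-$, in a disc where $m\neq-e_3$, with $\N(\widetilde m)=\N(m)-1$.

\begin{thm}\label{T-estimate}
Let $d\in\Z$.
\begin{enumerate}
\item If $m\in\A_d(M)$ is of class $C^1$ in $M$ and $B_\pm(m)\not\equiv0$, then $c_{d\pm1}<E(m)+8\pi$.
\item For every $d'\in\Z$ we have $c_{d'}\leq c_d+8\pi|d-d'|$. In particular $c_d\leq8\pi|d|$.
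\end{enumerate}
\end{thm}
\begin{proof}[\bf Proof]
(1) We consider the upper sign, the other case being identical. The set $\{B_+(m)>0\}$ is open and nonempty, and $B_+(m)=0$ a.e. on $\{m=e_3\}$. Thus there is $z_0$ with $m(z_0)\neq e_3$ and $b:=B_+(m)(z_0)>0$. We apply Lemma \ref{L-insertion} in $D=D_r(z_0)$, with $r$ small. Since $V-V_+$ is Lipschitz and $w_{\bar z}$ is continuous, \eqref{square} gives
\[
E(\widetilde m)-E(m)-8\pi=\int_D\big(B_+(\widetilde m)-B_+(m)\big)+O(r^3)=-\pi b\,r^2+o(r^2)\qquad\text{as }r\to0 .
\]
The right-hand side is negative for small $r$.

(2) Points have zero capacity in dimension two. Therefore the smooth maps which are equal to $e_1$ in some small disc are dense in $\A_d(M)$. In such a disc $B_\pm=\kappa^2/4>0$, so (1) gives $c_{d\pm1}\leq c_d+8\pi$, and we iterate this inequality. The last assertion follows from $c_0\leq E(-e_3)=0$.
\end{proof}

\begin{prop}\label{P-alternative}
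Suppose that $c_d$ is not attained. Then there exist $d'\neq d$ and a minimizer $m$ of degree $d'$ such that $c_d=c_{d'}+8\pi|d-d'|$ and
\[
B_+(m)\equiv0\ \text{ if }d'<d,\qquad\qquad B_-(m)\equiv0\ \text{ if }d'>d.
\]
\end{prop}
\begin{proof}[\bf Proof]
Since $E(m)\geq\frac12|\nabla m|_2^2-C$, a minimizing sequence for $c_d$ has a subsequence which converges weakly to some $m\in\A(M)$. Let $d':=\N(m)$. By Lemma \ref{L-lsc} and Theorem \ref{T-estimate}-(2),
\[
c_d\geq E(m)+8\pi|d-d'|\geq c_{d'}+8\pi|d-d'|\geq c_d .
\]
So equality holds throughout, $m$ is a minimizer of degree $d'$, and $d'\neq d$. By Lemma \ref{L-regular}, $m$ is $C^1$. If $d'<d$ and $B_+(m)\not\equiv0$, Theorem \ref{T-estimate} yields
\[
c_d\leq c_{d'+1}+8\pi(d-d'-1)<c_{d'}+8\pi(d-d'),
\]
a contradiction. The case $d'>d$ is treated in the same way.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-positive}]
Let $d\geq0$, suppose that $c_d(\Omega)$ is not attained, and take $d'$ and $m$ as in Proposition \ref{P-alternative}.

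{\bf Case 1}. $d'<d$. Then $B_+(m)\equiv0$. By Lemma \ref{L-rigid}-(1) we have $d'\geq1$, and by Lemma \ref{L-rigid}-(2) the function $V-V_+$ is constant. This contradicts our assumption.

{\bf Case 2}. $d'>d$. Then $B_-(m)\equiv0$, and Lemma \ref{L-rigid}-(3) gives $m\equiv-e_3$. Thus $0=d'>d\geq0$, again a contradiction.
\end{proof}

\section{\bf Asymptotic behavior of the levels and proof of Theorem \ref{T-asymptotic}}\label{sec3}

In this section $M=\Omega$ and $g_\pm:=V-V_\pm$. By Theorem \ref{T-estimate}-(2), the quantity $c_d-8\pi d$ is nonincreasing in $d$, and $c_d+8\pi d$ is nondecreasing. Together with \eqref{square}, this shows that
\begin{equation}\label{limits}
L_\pm:=\lim_{d\to\pm\infty}\big(c_d-8\pi|d|\big)=\inf_{d\in\Z}\big(c_d\mp8\pi d\big)\geq|\Omega|\min_{\Sp}g_\pm .
\end{equation}
For the upper bound we insert many bubbles at the same time. This removes the term $\int B_\pm$ almost completely, while changing the map very little in $L^1$.

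\begin{lemma}\label{L-many}
For every $m\in\A(\Omega)\cap C^1(\overline\Omega)$ we have $L_\pm\leq\int_\Omega g_\pm(m)$.
\end{lemma}
\begin{proof}[\bf Proof]
Again we only consider the upper sign. Let $\varepsilon>0$. Since $B_+(m)$ is bounded and vanishes a.e. on $\{m=e_3\}$, there is an open set $U$, with $\overline U\subset\Omega\cap\{m\neq e_3\}$, such that $\int_{\Omega\setminus U}B_+(m)<\varepsilon$. Let $\sigma$ be a modulus of continuity of $w_{\bar z}$ on $\overline U$.

Given $r>0$, by Vitali's covering theorem there are finitely many disjoint closed discs $\overline{D^j}\subset U$, with centers $z_j$ and radii at most $r$, such that the integral of $B_+(m)$ over $U\setminus\bigcup_jD^j$ is less than $\varepsilon$. We apply Lemma \ref{L-insertion} in each disc for which $w_{\bar z}(z_j)\neq\kappa/4$. In the other discs we leave $m$ unchanged; there $B_+(m)\leq16\sigma(r)^2$ by \eqref{chart}. The resulting map $\widetilde m$ satisfies
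\[
\int_\Omega B_+(\widetilde m)\leq2\varepsilon+16\sigma(r)^2|\Omega|,\qquad\int_\Omega|\widetilde m-m|\leq Cr,
\]
where $C$ does not depend on $r$. By \eqref{limits} and \eqref{square},
\[
L_+\leq E(\widetilde m)-8\pi\N(\widetilde m)\leq\int_\Omega g_+(m)+2\varepsilon+16\sigma(r)^2|\Omega|+C'r .
\]
We let $r\to0$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-asymptotic}]
Let $\gamma:[0,1]\to\Sp$ be a smooth path from $-e_3$ to a minimum point of $g_\pm$. Take $\chi_n\in C_c^\infty(\Omega;[0,1])$ with $\chi_n\to1$ pointwise. Applying Lemma \ref{L-many} to $\gamma\circ\chi_n$ and letting $n\to\infty$, we see that equality holds in \eqref{limits}. If $m^d$ are minimizers, then by \eqref{square}
\[
0\leq\int_\Omega\big(g_\pm(m^d)-\min_{\Sp}g_\pm\big)\leq c_d\mp8\pi d-L_\pm\to0\qquad\text{as }d\to\pm\infty .
\]
So the distance from $m^d$ to the set of minimum points of $g_\pm$ tends to zero in measure. Being bounded, it tends to zero in $L^2(\Omega)$.
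\end{proof}

\section{\bf Minimizers of negative degree: proofs of Theorems \ref{T-negative} and \ref{T-plane}}\label{sec4}

\begin{proof}[\bf Proof of Theorem \ref{T-negative}-(1)]
Let $d<0$ and $m\in\A_d(\Omega)$. By Lemma \ref{L-rigid}-(3) we have $\int_\Omega B_-(m)>0$, and so \eqref{square} gives $E(m)>8\pi|d|$. On the other hand, $c_d\leq8\pi|d|$ by Theorem \ref{T-estimate}-(2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-negative}-(2)]
We claim that, for $d<0$,
\begin{equation}\label{criterion}
c_d<8\pi|d|\quad\Longrightarrow\quad c_d\text{ is attained}.
\end{equation}
Suppose that $c_d$ is not attained, and take $d'$ and $m$ as in Proposition \ref{P-alternative}. If $d'<d$, then $B_+(m)\equiv0$ and $d'<0$, which is excluded by Lemma \ref{L-rigid}-(1). Hence $d'>d$ and $B_-(m)\equiv0$. By Lemma \ref{L-rigid}-(3) we get $m\equiv-e_3$, and therefore $c_d=8\pi|d|$. This proves \eqref{criterion}.

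Since $\min(V-V_-)<0$, Theorem \ref{T-asymptotic} and \eqref{criterion} show that some negative degree is attained. Let $d_*$ be the largest one. A minimizer $m$ of degree $d_*$ is $C^1$, and $B_-(m)\not\equiv0$ by Lemma \ref{L-rigid}-(3). For every $d<d_*$, Theorem \ref{T-estimate} then gives
\[
c_d\leq c_{d_*-1}+8\pi(d_*-1-d)<c_{d_*}+8\pi(d_*-d)\leq8\pi|d| .
\]
By \eqref{criterion}, $c_d$ is attained.
\end{proof}

In the rest of this section we assume \eqref{H1}--\eqref{H2} and write $c_d=c_d(\R^2)$. Extending maps by $-e_3$, we see that
\begin{equation}\label{inclusion}
c_d\leq c_d(D_1)\leq8\pi|d| .
\end{equation}
Denote by $e(m)$ the integrand of $E$. Since $K>\kappa^2$, Young's inequality shows that there is $\varepsilon_0>0$ such that
\begin{equation}\label{coercive}
\varepsilon_0\big(|\nabla m|^2+|m'|^2\big)\leq e(m)\leq C\big(|\nabla m|^2+|m+e_3|^2\big).
\end{equation}
In particular $c_d\geq8\pi\varepsilon_0|d|$, because $|\nabla m|^2\geq2|J(m)|$. Next, $|\nabla m_3|\leq|m'||\nabla m|$, and the Sobolev inequality in $W^{1,1}(\R^2)$ gives
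\[
|1+m_3|_2\leq C|\nabla m_3|_1\leq C|m'|_2|\nabla m|_2 .
\]
Hence a bound on $E(m)$ implies a bound on $m+e_3$ in $H^1(\R^2)$.

In the plane a minimizing sequence may also split into pieces which move apart. The next lemma accounts for both kinds of loss.

\begin{lemma}\label{L-split}
Let $(m^n)$ be a minimizing sequence for $c_d$, with $m^n+e_3\rightharpoonup m+e_3$ weakly in $H^1(\R^2)$. Then there exist $j,l\in\Z$ such that
\[
d=\N(m)+j+l,\qquad c_d\geq E(m)+8\pi|j|+c_l .
\]
\end{lemma}
\begin{proof}[\bf Proof]
Fix a large integer $L$. The constants $C$ below depend neither on $n$ nor on $L$. By Fubini's theorem there is $\rho_n\in(L,2L)$ such that the trace of $m^n$ on $\partial D_{\rho_n}$ is in $H^1$ and
\[
\int_{\partial D_{\rho_n}}|\nabla m^n|^2+|m^n+e_3|^2\leq\frac CL .
\]
By the one-dimensional Sobolev inequality, $|m^n+e_3|^2\leq C/L$ on this circle. We can therefore interpolate linearly, in the radial direction, between this trace and $-e_3$ across an annulus of width one, and project the result onto $\Sp$. Doing so outwards and inwards, we obtain two maps:
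\begin{itemize}
\item $u^n$, equal to $m^n$ in $D_{\rho_n}$ and to $-e_3$ outside $D_{\rho_n+1}$;
\item $v^n$, equal to $m^n$ outside $D_{\rho_n}$ and to $-e_3$ in $D_{\rho_n-1}$.
\end{itemize}
In the interpolation annuli, the squared $H^1$ norms of $u^n+e_3$ and $v^n+e_3$ are at most $C/L$. Using \eqref{coercive} and the fact that degrees are integers, we get, for $L$ large,
\[
E(u^n)+E(v^n)\leq E(m^n)+\frac CL,\qquad\N(u^n)+\N(v^n)=d .
\]

Along a subsequence, $\N(v^n)=l$ is constant, $\rho_n\to\rho\in[L,2L]$, and $u^n\rightharpoonup u$ weakly in $H^1(D_{2L+1})$. We have $u=m$ in $D_\rho$, and the Dirichlet integral of $u$ outside $D_\rho$ is at most $C/L$. Consequently $\N(u)=\N(m)$ if $L$ is large. Since $e\geq0$, we also have $E(u)\geq\int_{D_L}e(m)$. Set $j:=d-l-\N(m)$. Lemma \ref{L-lsc}, applied in $D_{2L+1}$, yields
\[
c_d+\frac CL\geq\int_{D_L}e(m)+8\pi|j|+c_l .
\]
This inequality shows that $j$ and $l$ are bounded independently of $L$. They are thus constant along a sequence $L\to\infty$, and we pass to the limit.
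\end{proof}

We select the degree by means of a strictly concave weight. A similar use of sublinear growth was made by Lin and Yang \cite{LY} for the Faddeev model.

\begin{proof}[\bf Proof of Theorem \ref{T-plane}]
Suppose first that $V\geq V_-$ and that $m$ is a minimizer of degree $d<0$. By \eqref{square} and \eqref{inclusion}, $(V-V_-)(m)=0$ a.e. Taking $f=V-V_-$ in \eqref{degree}, we get $V\equiv V_-$. This contradicts \eqref{H2}, because $V_-$ is of order $|m'|^4$ near $-e_3$.

Suppose now that $V<V_-$ at some point.

{\bf Step 1}. \emph{Choice of the degree.} By Theorem \ref{T-asymptotic} in $D_1$ and \eqref{inclusion}, there is $d_0<0$ with $c_{d_0}<8\pi|d_0|$. Take $\theta\in(0,1)$ such that $c_{d_0}<8\pi|d_0|^\theta$, and define
\[
I:=\inf_{k<0}\frac{c_k}{|k|^\theta},\qquad\varphi(k):=I\,\big(\max\{-k,0\}\big)^\theta\quad(k\in\Z).
\]
Since $c_k\geq8\pi\varepsilon_0|k|$, the infimum is attained at some $d<0$, and $0<I<8\pi$. Therefore
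\begin{equation}\label{weight}
c_d=\varphi(d)<8\pi|d|,\qquad c_k\geq\varphi(k)\ \ \forall k,\qquad8\pi|k|>\varphi(k)\ \ \forall k\neq0 .
\end{equation}
The function $\varphi$ is subadditive, and $\varphi(k+k')<\varphi(k)+\varphi(k')$ when $k,k'<0$.

{\bf Step 2}. \emph{A nontrivial weak limit.} Let $(m^n)$ be a minimizing sequence for $c_d$. If $|(m^n)'|_4\to0$, then
\[
\int_{\R^2}|(m^n)'\cdot\nabla m^n_3|\leq|(m^n)'|_4^2\,|\nabla m^n|_2\to0 .
\]
As $V\geq0$, this implies $c_d\geq8\pi|d|$, contrary to \eqref{weight}. By Lions' lemma \cite[Lemma I.1]{Lions}, a bounded sequence in $H^1(\R^2)$ which does not tend to zero in $L^4$ has, after translations, a nonzero weak limit along a subsequence. We may thus assume that $m^n+e_3\rightharpoonup m+e_3$ with $m'\not\equiv0$. Then $m\in\A(\R^2)$, and $E(m)>0$ by \eqref{coercive}.

{\bf Step 3}. \emph{Conclusion.} Let $d':=\N(m)$, and take $j,l$ as in Lemma \ref{L-split}. By \eqref{weight},
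\[
\varphi(d)=c_d\geq E(m)+8\pi|j|+c_l\geq\varphi(d')+\varphi(j)+\varphi(l)\geq\varphi(d).
\]
All these inequalities are therefore equalities. From $8\pi|j|=\varphi(j)$ we get $j=0$, and from $\varphi(d')=E(m)>0$ we get $d'<0$. If $l>0$, then $c_l>0=\varphi(l)$, which is impossible. If $l<0$, we contradict the strict subadditivity of $\varphi$. Hence $l=0$, $d'=d$ and $E(m)=c_d$.
\end{proof}

\section{\bf The case of a torus and the exceptional potential}\label{sec5}

\begin{proof}[\bf Proof of Theorem \ref{T-torus}]
The function $V-V_+$ equals $-\kappa^2$ at $-e_3$ and is nonnegative at $e_3$, so it is not constant. Let $d\geq0$, suppose that $c_d(\T)$ is not attained, and take $d'$ and $m$ as in Proposition \ref{P-alternative}.

If $d'>d$, then $B_+(-m)\equiv0$ and $\N(-m)=-d'<0$. This contradicts Lemma \ref{L-rigid}-(1).

If $d'<d$, then $B_+(m)\equiv0$, and parts (1) and (2) of Lemma \ref{L-rigid} leave only the possibility $m\equiv e_3$. In this case $d\geq1$ and
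\[
c_d=V(e_3)|\T|+8\pi d\geq8\pi d .
\]
However, the constant map $-e_3$ has zero energy and $B_+(-e_3)=\kappa^2>0$. By Theorem \ref{T-estimate} we get $c_d\leq c_1+8\pi(d-1)<8\pi d$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P-disc}]
Let $\Omega=D_R$. For $V=V_+-\kappa^2$, identity \eqref{square} reads
\[
E(m)=8\pi\N(m)+\int_\Omega B_+(m)-\kappa^2|\Omega| .
\]
Let $m^0:\R^2\to\Sp$ be the map with coordinate $w^0(z)=\frac\kappa4(\bar z-R^2/z)$. It satisfies $B_+(m^0)=0$, and its restriction to $\Omega$ belongs to $\A_1(\Omega)$. Hence $m^0$ attains $c_1$. By the above identity and Theorem \ref{T-estimate}-(2), we have $c_d=8\pi d-\kappa^2|\Omega|$ for all $d\geq1$.

Let $m$ be a minimizer of degree $d\geq1$. Then $B_+(m)=0$ in $\Omega$. Extend $m$ by $m^0$ outside $\Omega$. The extension is in $H^1_{\rm loc}(\R^2)$ and satisfies $B_+(m)=0$ a.e., so it is continuous by Lemma \ref{L-regular}. The function $f:=w-\kappa\bar z/4$ is continuous from $\C$ to the Riemann sphere, and it is holomorphic where it is finite. By Rad\'o's theorem, a continuous function which is holomorphic outside its zero set is holomorphic. Applying this to $1/f$ near the points where $f=\infty$, we see that $f$ is meromorphic in $\C$. Since $f=-\kappa R^2/(4z)$ outside $\Omega$, the same formula holds everywhere. Thus $m=m^0$ and $d=1$.
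\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS} B. Barton-Singer, C. Ross and B. J. Schroers, Magnetic skyrmions at critical coupling, \emph{Comm. Math. Phys.} 375 (2020), 2259--2280.

\bibitem{BMS} A. Bernand-Mantel, C. B. Muratov and T. M. Simon, A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\Sp$, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 219--299.

\bibitem{BY} A. N. Bogdanov and D. A. Yablonskii, Thermodynamically stable ``vortices'' in magnetically ordered crystals. The mixed state of magnets, \emph{Sov. Phys. JETP} 68 (1989), 101--103.

\bibitem{BC} H. Brezis and J.-M. Coron, Large solutions for harmonic maps in two dimensions, \emph{Comm. Math. Phys.} 92 (1983), 203--215.

\bibitem{BN} H. Brezis and L. Nirenberg, Degree theory and BMO, Parts I and II, \emph{Selecta Math. (N.S.)} 1 (1995), 197--263, and 2 (1996), 309--368.

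\bibitem{DM} L. D\"oring and C. Melcher, Compactness results for static and dynamic chiral skyrmions near the conformal limit, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Paper No. 60.

\bibitem{Foster} D. Foster, C. Kind, P. J. Ackerman, J.-S. B. Tai, M. R. Dennis and I. I. Smalyukh, Two-dimensional skyrmion bags in liquid crystals and ferromagnets, \emph{Nature Physics} 15 (2019), 655--659.

\bibitem{IS} S. Ibrahim and I. Shimizu, Phase transition threshold and stability of magnetic skyrmions, \emph{Comm. Math. Phys.} 402 (2023), 2627--2640.

\bibitem{Jost} J. Jost, The Dirichlet problem for harmonic maps from a surface with boundary onto a 2-sphere with nonconstant boundary values, \emph{J. Differential Geom.} 19 (1984), 393--401.

\bibitem{Kuwert} E. Kuwert, Minimizing the energy of maps from a surface into a 2-sphere with prescribed degree and boundary values, \emph{Manuscripta Math.} 83 (1994), 31--38.

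\bibitem{LY} F. Lin and Y. Yang, Existence of energy minimizers as stable knotted solitons in the Faddeev model, \emph{Comm. Math. Phys.} 249 (2004), 273--303.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

\bibitem{Melcher} C. Melcher, Chiral skyrmions in the plane, \emph{Proc. R. Soc. A} 470 (2014), 20140394.

\bibitem{MMSS} A. Monteil, C. B. Muratov, T. M. Simon and V. V. Slastikov, Magnetic skyrmions under confinement, \emph{Comm. Math. Phys.} 404 (2023), 1571--1605.

\bibitem{MSS} C. B. Muratov, T. M. Simon and V. V. Slastikov, Existence of higher degree minimizers in the magnetic skyrmion problem, \emph{Arch. Ration. Mech. Anal.} 249 (2025).

\bibitem{RK} F. N. Rybakov and N. S. Kiselev, Chiral magnetic skyrmions with arbitrary topological charge, \emph{Phys. Rev. B} 99 (2019), 064437.

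\bibitem{SU} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983), 253--268.

\bibitem{ST} B. Sharp and P. Topping, Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness, \emph{Trans. Amer. Math. Soc.} 365 (2013), 2317--2339.

\bibitem{TYZ} H. Tavares, S. You and W. Zou, Least energy positive solutions of critical Schr\"odinger systems with mixed competition and cooperation terms: the higher dimensional case, \emph{J. Funct. Anal.} 283 (2022), 109497.

\end{thebibliography}

\end{document}
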